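\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\AZ}{\ensuremath{\mathbf{A}_Z}}
\newcommand{\Aa}{\ensuremath{\mathbf{A}_a}}
\newcommand{\Ab}{\ensuremath{\mathbf{A}_b}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Selection problem with L\'evy noise and an arbitrary drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
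\maketitle

\begin{abstract}
Let $Z$ be a real L\'evy process and let $X^\e$ solve $\di X^\e=a(X^\e)\,\di t+\e b(X^\e)\,\di Z$, where the equation $\di x=a(x)\,\di t$ has many solutions. A vanishing Brownian noise is known to select the extremal solutions under the sole condition that $1/a$ is integrable and $a$ has the appropriate sign. For jump noise this has been shown for power and regularly varying drifts. In this paper we drop all assumptions on the shape of the drift and ask which noises select. If the small scale activity of $Z$ has a lower index greater than one, we identify the limit trajectories for every bounded measurable drift and obtain the full Brownian selection principle. The principle also holds for every symmetric noise of infinite activity. For a noise with skewed small jumps the index condition is necessary as well. If it fails and the jumps of both signs have infinite activity, there is a drift with a single zero, H\"older continuous of every order less than one, for which \emph{every} solution of the limiting equation is a small noise limit. In particular, an $\alpha$-stable noise selects the extremal solutions for all drifts if and only if $\alpha>1$ or its jumps are symmetric.
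\end{abstract}

\tableofcontents

\section{Introduction, setting, and the main results}

An ordinary differential equation (ODE) $\di x=a(x)\,\di t$ with a continuous right-hand side is always locally solvable. However, at a zero of $a$ near which $1/a$ is integrable, a solution may wait for an arbitrary time before it starts to move. For instance, all the functions $\frac14(t-t_0)_+^2$, $t_0\in[0,\infty]$, solve $\di x=\sqrt{|x|}\,\di t$, $x(0)=0$. This is the Peano phenomenon.

Noise often removes this ambiguity, see \cite{Zv,Ve} for stochastic differential equations (SDE) with Brownian noise and \cite{TTW,Pr} for stable noise. The \emph{selection problem} asks which deterministic solutions survive when the noise is switched off.

\cite{BB} studied Brownian perturbations of a general continuous drift with an isolated zero. They found that the limit is carried by the extremal solutions, those which do not wait. Other proofs for power drifts were given by \cite{Tr} and \cite{DF}. \cite{FMP} extended the result to bounded measurable drifts, see Theorem \ref{t:FMP} below. The proofs for general drifts use the scale function and the speed measure of a diffusion.

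These tools are not available for jump noise, and the known results rely on scaling. \cite{FH} treated piece-wise power drifts and symmetric stable noise. \cite{PP18} considered piece-wise power drifts and self-similar noises, see also \cite{GM} for fractional Brownian motion. The starting point of the present work is the paper by \cite{PaPi}. They allowed a multiplicative noise, a regularly varying drift, and a jump measure with regularly varying tails of index $\alpha\in(1,2)$. They proved that the extremal solutions are selected with the same probabilities as in the self-similar model.

This leaves open whether the selection of extremal solutions is a property of a L\'evy noise, as it is of the Brownian motion, or a consequence of the special form of the drift. In this paper we study this question for the SDE
\begin{equation}\label{e:X}
X^\e(t)=\int_0^t a(X^\e(s))\,\di s+\e\int_0^t b(X^\e(s-))\,\di Z(s),\quad t\geq 0,\quad \e\in(0,1].
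\end{equation}
It turns out that the answer depends on the noise.

Let $Z$ have the triplet $(\gamma,\sigma^2,\nu)$ with respect to the truncation $\bI_{|z|\le1}$. We put
\[
\nu_+(z)=\nu((z,\infty)),\quad \nu_-(z)=\nu((-\infty,-z)),\quad h(r)=\frac{\sigma^2}{r^2}+\int\Big(1\wedge\frac{z^2}{r^2}\Big)\nu(\di z),\quad z,r>0 .
\]
The function $h$, which goes back to \cite{Pruitt}, is the rate at which $Z$ fluctuates by $r$. We shall use the following assumptions.

\smallskip\noindent
\AZ: $h\not\equiv0$, and there are $\alpha\in(1,2)$ and $c>0$ such that
\[
h(\rho)\ge c\,(r/\rho)^\alpha h(r),\quad 0<\rho\le r\le 1 .
\]

\noindent
\Aa: The function $a$ is bounded and Borel measurable.

\smallskip\noindent
\Ab: The function $b$ is bounded, H\"older continuous of some order $\lambda\in(0,1]$, and $\inf b>0$.

\smallskip
Assumption \AZ\ always holds if $\sigma>0$. If $\sigma=0$ and
\begin{equation}\label{e:RV}
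\lim_{z\to0}\frac{\nu_\pm(z)}{z^{-\alpha}l(1/z)}=C_\pm,\qquad \alpha\in(0,2),\quad C_++C_->0,
\end{equation}
with $l$ slowly varying, then by the theorems of Karamata and Potter \AZ\ holds (with a smaller exponent) exactly when $\alpha>1$.

Throughout, $X^\e$ is an arbitrary weak solution of \eqref{e:X}, and uniqueness is never used. Weak solutions exist, for example, if $a$ is continuous \cite[Chapter 5, \S2]{GS}. The process $X^\e$ is the sum of a Lipschitz process and a term that vanishes locally uniformly in probability. Hence every sequence $\e_n\to0$ has a subsequence along which $\Law X^{\e_n}$ converges in $D([0,\infty),\bR)$ to a law on continuous paths. We call such laws \emph{limit laws}.

Let us describe the extremal solutions. With the convention $1/0=\infty$ we set
\begin{gather*}
A_+(x)=\int_0^x\frac{\di y}{a(y)\vee0},\quad x\ge0,\qquad A_-(x)=\int_x^0\frac{\di y}{(-a(y))\vee0},\quad x\le0,\\
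x^+(t)=\sup\{x\ge0\colon A_+(x)\le t\},\qquad x^-(t)=\inf\{x\le0\colon A_-(x)\le t\}.
\end{gather*}
Thus $x^\pm\not\equiv0$ if and only if the Osgood integral $A_\pm$ is finite near the origin. The following is known in the Brownian case.

\begin{thm}[\cite{FMP}]\label{t:FMP}
Let $Z$ be a Brownian motion, $b\equiv1$, and let \Aa\ hold. If $x^+\not\equiv0$ and $x^-\not\equiv0$, then every limit law is concentrated on $\{x^-,x^+\}$. If $x^+\not\equiv0$ and $a\ge0$ a.e.\ near the origin, then $\Law X^\e\Rightarrow\delta_{x^+}$.
\end{thm}

Our first result extends this theorem to L\'evy noise. It also describes the limit trajectories with no condition on the sign or on the zeros of $a$.

\begin{thm}\label{t:main}
Let \AZ, \Aa, and \Ab\ hold. Then

1) every limit law is concentrated on the paths $t\mapsto x^\pm((t-t_0)_+)$, $t_0\in[0,\infty]$;

2) if $x^+\not\equiv0$ and $x^-\not\equiv0$, then every limit law has the form $(1-p)\delta_{x^-}+p\delta_{x^+}$;

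3) if $x^+\not\equiv0$ and $a\ge0$ a.e.\ near the origin, then $\Law X^\e\Rightarrow\delta_{x^+}$ as $\e\to0$. The mirror statement holds for $x^-$.
\end{thm}

A symmetric noise needs no condition on its index. We call $a$ \emph{outward} if $a\ge0$ on $\bR$, or $a\le0$ on $\bR$, or $a(0)=0$ and $xa(x)\ge0$ on $\bR$.

\begin{thm}\label{t:sym}
Let $Z$ be any symmetric L\'evy process and $b\equiv1$. Let $a$ be an outward drift satisfying \Aa, with $1/|a|$ locally integrable. Suppose that
\begin{equation}\label{e:nonsticky}
\int_0^\infty\bI\big(a(X^\e(s))=0\big)\,\di s=0\quad\text{a.s.}
\end{equation}
Then every limit law is concentrated on those of the functions $x^\pm$ that are not identically zero. If $a$ has at most countably many zeros and $\nu(\bR)=\infty$, then every solution satisfies \eqref{e:nonsticky}.
\end{thm}

For asymmetric noise, assumption \AZ\ cannot be weakened. We say that $Z$ is \emph{skewed} if for some $q<1$ and $z_0>0$ either $\nu_+\le q\nu_-$ on $(0,z_0]$, or $\nu_-\le q\nu_+$ on $(0,z_0]$.

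\begin{thm}\label{t:non}
Let $Z$ be skewed, $\nu(\bR)=\infty$, $b\equiv1$, and suppose that \AZ\ fails. Then there is a bounded drift $a$ of constant sign with the following properties.

1) It vanishes only at the origin, is smooth elsewhere, and is H\"older continuous of every order less than one. The function $1/a$ is locally integrable.

2) For any choice of weak solutions, $X^{\e_n}\Rightarrow0$ along some sequence $\e_n\to0$.

3) If $\nu_+(0+)=\nu_-(0+)=\infty$, then for any choice of weak solutions and for every solution $x$ of $\di x=a(x)\,\di t$, $x(0)=0$, the measure $\delta_x$ is a limit law.
\end{thm}

To summarize, consider the classical setting: $b\equiv1$, the drift is bounded, continuous, outward and vanishes only at the origin, and $1/a$ is locally integrable. We call $Z$ \emph{selective} if for all such drifts all limit laws are concentrated on the non-trivial extremal solutions. The three theorems immediately give the following criterion.

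\begin{cor}\label{c:main}
Let $\nu(\bR)=\infty$. A symmetric L\'evy process is always selective. A skewed L\'evy process is selective if and only if \AZ\ holds.

In particular, an $\alpha$-stable process, $\alpha\in(0,2)$, (strictly stable if $\alpha\ne1$, and with $\gamma=0$ if $\alpha=1$) is selective if and only if $\alpha>1$ or $C_+=C_-$.
\end{cor}

Some comments on these results are in order.

\begin{rem}
Theorems \ref{t:main} and \ref{t:sym} rest on the estimate
\begin{equation}\label{e:key}
\E\int_0^T\bI_B(X^\e(s))\,\di s\le C\Big(\int_B\frac{\di x}{|a(x)|}\Big)^\theta .
\end{equation}
It holds for all outward drifts and all Borel sets $B$, with $C$ and $\theta>0$ independent of $\e$ and of $a$. It takes over the role of the speed measure. Krylov's estimates for L\'evy driven SDEs, see e.g.\ \cite{Ku,Zh}, involve the Lebesgue measure of $B$ instead, and their constants blow up as $\e\to0$.
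\end{rem}

\begin{rem}
\cite{GGS} recently showed that a small stable or fractional noise may fail to select. Their drifts are time-dependent in dimension $d\ge2$, or autonomous in dimension $d\ge3$. In Theorem \ref{t:non} the selection fails for a scalar autonomous equation of the same type as $\di x=\sqrt{|x|}\,\di t$. For the same drift, every symmetric noise of infinite activity selects a single solution.
\end{rem}

\begin{rem}
We determine which trajectories are selected. We do not compute the weight $p$, nor the law of $t_0$ outside the cases 2) and 3) of Theorem \ref{t:main}. Assumption \AZ\ covers all the noises of \cite{PaPi}, but there $b$ was only required to be continuous. Corollary \ref{c:main} does not decide the case of a noise that violates \AZ\ and is neither symmetric nor skewed.
\end{rem}

Let us explain the ideas of the proofs. The Osgood integral is invariant under the substitution $Y=X^\e/\e$, so it is enough to prove \eqref{e:key} for $\e=1$. Let $\ell$ be the occupation density. The net number of crossings of a level $x$ is at most one, and its mean is the sum of the drift flux $a(x)\ell(x)$ and a noise flux. We need to show that $|a|\ell$ is bounded on most of the mass of $\ell$.

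For a symmetric noise and a drift of constant sign, the noise flux is orthogonal to $\ell$, which gives $\int|a|\ell^2\le\int\ell$. Under \AZ\ we cut the line into intervals in which the process spends as much time as the noise alone would need to cross them, and we bound the noise flux on most of these intervals. For a skewed noise of bounded variation, each scale can add a small backward flux. A Cantor construction accumulates these contributions and produces a trap whose passage time is much larger than its Osgood integral.

Section \ref{s:prelim} contains the rescaling and the estimates for the noise. In Section \ref{s:occ} we prove \eqref{e:key}. Theorems \ref{t:main} and \ref{t:sym} are derived in Section \ref{s:limit}, and Theorem \ref{t:non} in Section \ref{s:trap}.

\section{Preliminary considerations and space rescaling}\label{s:prelim}

We write $\|\cdot\|$ for the supremum norm, $|B|$ for the Lebesgue measure, $d(\cdot,\cdot)$ for the distance, and $kI$ for the interval concentric with $I$ and $k$ times longer. We fix a smooth even probability density $\varphi$ supported in $[-\frac12,\frac12]$, and put $\varphi_\rho=\rho^{-1}\varphi(\cdot/\rho)$. Furthermore,
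\[
\mu(B)=\int_B\frac{\di x}{|a(x)|},\qquad \st(r)=\frac1{h(r)},\qquad \gamma(r)=\gamma+\int z\big(\bI_{|z|\le r}-\bI_{|z|\le1}\big)\nu(\di z).
\]
The function $h$ is continuous and non-increasing, $h(\infty)=0$, $r^2h(r)$ is non-decreasing, and $\nu(|z|\ge r)\le h(r)$.

For any $r>0$, the generator of $vZ$ can be written as
\begin{equation}\label{e:L}
L^vf(x)=\gamma(r)vf'(x)+\frac{\sigma^2v^2}{2}f''(x)+\int\big(f(x+vz)-f(x)-vzf'(x)\bI_{|z|\le r}\big)\nu(\di z).
\end{equation}
Let $L=L^1$, $\cL_\e f(x)=L^{\e b(x)}f(x)$ and $\cL=\cL_1$. For $f\in C_b^2$, It\^o's formula gives
\begin{equation}\label{e:ito}
f(X^\e(t))=f(0)+\int_0^t(af'+\cL_\e f)(X^\e(s))\,\di s+M^f(t),
\end{equation}
where $M^f$ is a martingale with $\E M^f(t)^2\le Ct(\|f\|+\|f'\|)^2h(1/\e)$. For fixed $f$ we have $\|\cL_\e f\|\to0$ as $\e\to0$.

Given stopping times $\tau_1\le\tau_2\le T$, we define the occupation measure
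\[
\ell(B)=\E\int_{\tau_1}^{\tau_2}\bI_B(X^\e(s))\,\di s .
\]
With $\osc f=\sup f-\inf f$, it satisfies
\begin{equation}\label{e:dyn}
\ell(\bR)\le T,\qquad \Big|\int(af'+\cL_\e f)\,\di\ell\Big|\le\osc f,\quad f\in C_b^2 .
\end{equation}

\begin{rem}\label{r:scale}
The estimates of Section \ref{s:occ} use nothing but \eqref{e:dyn}. In applying them we may therefore change $a$ on an $\ell$-null set. Moreover, $Y=X^\e/\e$ solves \eqref{e:X} with $\e=1$ and the coefficients $a(\e y)/\e$ and $b(\e y)$. The latter satisfies \Ab\ with the same constants, and $\int_{B/\e}\e|a(\e y)|^{-1}\di y=\mu(B)$. Hence an estimate of $\ell$ in terms of $\mu$ that is uniform in $a$ needs to be proved only for $\e=1$.
\end{rem}

In the rest of this section \AZ\ and \Ab\ hold, and $r_0\ge1$ is arbitrary. Here and in Section \ref{s:occ}, the constants $C,c>0$ depend only on the law of $Z$, the constants in \Ab, $T$ and $r_0$.

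\begin{lem}\label{l:h}
For $0<\rho\le r\le r_0$ we have
\begin{gather}
\st(\rho)\le C(\rho/r)^\alpha\st(r),\quad\text{in particular}\quad \st(\rho)/\rho\le C\st(r)/r,\label{e:h1}\\
1+\int_r^{r_0}h(s)\,\di s+\int_{r<|z|\le1}|z|\,\nu(\di z)+|\gamma(r)|\le Crh(r),\label{e:h2}\\
\sigma^2+\int_{|z|\le r}z^2\,\nu(\di z)\ge cr^2h(r).\label{e:h3}
\end{gather}
If $f\in C_b^2$ and $f'=0$ outside an interval $J$, then
\begin{equation}\label{e:gen}
\cL f(x)\ge-C\big(\|f\|+r\|f'\|+r^2\|f''\wedge0\|\big)\,h(r+d(x,J)),\quad x\in\bR.
\end{equation}
\end{lem}

\begin{proof}
Since $h$ is bounded above and below on $[1,r_0]$, \eqref{e:h1} is a restatement of \AZ. It yields the bounds for the first two terms in \eqref{e:h2}. The other two follow from $\int_{r<|z|\le1}|z|\,\nu(\di z)\le rh(r)+\int_r^1h(s)\,\di s$, $r\le1$.

Let $V(r)$ be the left-hand side of \eqref{e:h3}. Choose $\delta\in(0,1)$ such that $h(\delta r)\ge2h(r)$ for all $r\le r_0$. Then $2h(r)\le h(\delta r)\le(\delta r)^{-2}V(r)+h(r)$, which is \eqref{e:h3}.

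For $d(x,J)\le r$, \eqref{e:gen} follows from \eqref{e:L}, \eqref{e:h2} and Taylor's formula. For $d(x,J)>r$ only the jumps with $|z|\ge d(x,J)/\|b\|$ contribute, so that $|\cL f(x)|\le C\|f\|h(d(x,J))$.
\end{proof}

Let $P^v_tG(x)=\E G(x+vZ(t))$. Gradient bounds like the next one are well known, see \cite{SSW,GrSz}. We include the short proof.

\begin{lem}\label{l:smooth}
For $G\in C_b^\infty$, $R\le r_0$, $s\in(0,1]$, $v\in[\inf b,\sup b]$ and $k=1,2$,
\[
\big\|(P^v_{s\st(R)}G)^{(k)}\big\|\le CR^{-k}s^{-k/\alpha}\|G\|.
\]
\end{lem}

\begin{proof}
By \eqref{e:h1}, the number $\rho=cRs^{1/\alpha}$ satisfies $\st(\rho)\le s\st(R)$ if $c$ is small. Let $\rho\zeta$ be the sum of the Gaussian part and of the compensated jumps of size at most $\rho$ up to the time $\st(\rho)$. Then $Z(s\st(R))$ is the sum of $\rho\zeta$ and an independent random variable.

Write $\E e^{i\xi\zeta}=e^{-\psi(\xi)}$. Since $\E\zeta=0$ and $\E\zeta^2\le1$, we have $|\psi'(\xi)|\le|\xi|$. The inequality $1-\cos y\ge y^2/3$, $|y|\le1$, together with \eqref{e:h3} and \eqref{e:h1} gives
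\[
\operatorname{Re}\psi(\xi)\ge c\,\st(\rho)h(\rho/|\xi|)\ge c|\xi|^\alpha,\quad|\xi|\ge1 .
\]
By Plancherel's theorem, $\zeta$ has a smooth density $p$ with $\|p^{(k)}\|_{L^1}\le C\|(1+|x|)p^{(k)}\|_{L^2}\le C$. The statement follows.
\end{proof}

\section{Estimates for the occupation measure}\label{s:occ}

We first prove the following form of \eqref{e:key}.

\begin{thm}\label{t:occ}
Let \AZ, \Aa, \Ab\ hold and let $a$ be outward. There are $C>0$ and $\theta\in(0,1)$, independent of $a$, $\e$, $\tau_1$, $\tau_2$, such that
\[
\ell(B)\le C\,\ell(\bR)^{1-\theta}\mu(B)^\theta\quad\text{for all Borel sets }B .
\]
\end{thm}

By Remark \ref{r:scale} we take $\e=1$ in this section. For an interval $I$ of length $r\le r_0$ let
\[
M(I)=\int h(r+d(x,I))\,\ell(\di x),\qquad W(I)=1+M(I)+\frac1r\int_{7I}|a|\,\di\ell .
\]
The next lemma is a local estimate of Krylov's type. We freeze the coefficient $b$ at an intermediate scale, in the spirit of \cite{DeFo}. No sign condition on $a$ is needed here.

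\begin{lem}\label{l:kry}
Let \AZ, \Aa, \Ab\ hold. There is $\kappa>0$ such that for every interval $I$ of length $r\le r_0$ and every Borel function $0\le g\le\bI_I$
\[
\int g\,\di\ell\le C\big(\|g\|_{L^1}/r\big)^\kappa\,\st(r)W(I).
\]
In particular, $\ell$ is absolutely continuous.
\end{lem}

\begin{proof}
1. Put $\omega=(\alpha-1)/2$. Let $\rho\le r$ and $G=H'$, where $H$ is smooth, supported in $3I$, and $\|H^{(k)}\|\le\rho^{1-k}$ for $k=0,1,2$. We claim that
\begin{equation}\label{e:osc}
\Big|\int G\,\di\ell\Big|\le C\delta^\omega\st(r)W(I),\quad\text{where}\quad\delta=(\rho/r)^{\lambda/3}.
\end{equation}
Let $R=\rho/\delta$. Then $\rho\le R\le r$ and $R^\lambda\le C\delta^2$. Take a smooth partition of unity $\{\chi_j\}$ with $\chi_j$ supported in $[x_j-R,x_j+R]$, $x_j=jR$, and $\|\chi_j^{(k)}\|\le CR^{-k}$. We keep only those $\chi_j$ whose supports meet $3I$. There are at most $Cr/R$ of them, and they are supported in $7I$. Let
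\[
v_j=b(x_j),\qquad U_j=\int_0^{\st(R)}P_t^{v_j}G\,\di t,\qquad f=\sum_j\chi_jU_j .
\]
For $G_s=P^{v_j}_{s\st(R)}G$, Lemma \ref{l:smooth} applied to $H$, $G$ and $G'$ gives
\[
\|G_s\|\le C\delta s^{-1/\alpha},\quad R\|G_s'\|\le C\big(s^{-1/\alpha}\wedge\delta s^{-2/\alpha}\big)\le C\delta^\omega s^{-(1+\omega)/\alpha},\quad R^2\|G_s''\|\le C\delta^{-1}s^{-1/\alpha}.
\]
These bounds are integrable over $s\in(0,1)$, and $L^{v_j}U_j=G_1-G$. Therefore
\[
\|U_j\|+R\|U_j'\|\le C\delta^\omega\st(R),\qquad R^2\|U_j''\|\le C\delta^{-1}\st(R),\qquad\|L^{v_j}U_j+G\|\le C\delta .
\]
On the support of $\chi_j$ we have $|b(x)-v_j|\le CR^\lambda$. We use \eqref{e:L} with the truncation level $R$, the bound \eqref{e:h2}, and the inequality $|\partial_v(U_j(x+vz)-vzU_j'(x))|\le vz^2\|U_j''\|$. On this support we get
\[
|\cL U_j-L^{v_j}U_j|\le Ch(R)\big(\|U_j\|+R\|U_j'\|+R^{2+\lambda}\|U_j''\|\big)\le C\delta^\omega .
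\]
Denoting by $\Delta_z$ the increment from $x$ to $x+b(x)z$, we have
\[
\cL(\chi_jU_j)-\chi_j\cL U_j=U_j\cL\chi_j+\sigma^2b^2\chi_j'U_j'+\int\Delta_z\chi_j\,\Delta_zU_j\,\nu(\di z).
\]
As in the proof of \eqref{e:gen}, the absolute value of the right-hand side does not exceed
\[
C(\|U_j\|+R\|U_j'\|)\,h(R+|x-x_j|)\le C\delta^\omega\st(R)\,h(R+|x-x_j|).
\]
Furthermore,
\[
\sum_j\st(R)\,h(R+|x-x_j|)\le C\st(r)\,h(r+d(x,I)).
\]
Indeed, if $d(x,I)\le6r$, the left-hand side is bounded by \eqref{e:h2}, and the right-hand side is bounded below. Otherwise $|x-x_j|\ge d(x,I)/2$, and we use $(r/R)\st(R)\le C\st(r)$.

Collecting the estimates and using \eqref{e:h1} we obtain
\[
|\cL f(x)+G(x)|\le C\delta^\omega\st(r)\,h(r+d(x,I)),\qquad\|f\|+r\|f'\|\le C\delta^\omega\st(r).
\]
Now \eqref{e:osc} follows from \eqref{e:dyn}.

2. By approximation in $L^1(\ell+\di x)$ it suffices to consider a continuous $g\not\equiv0$ with $0\le g\le\bI_{2I}$. Let $\rho=(r\|g\|_{L^1}/2)^{1/2}\le r$ and $\rho_k=2^{-k}\rho$. The series
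\[
g=g*\varphi_\rho+\sum_{k\ge0}g*(\varphi_{\rho_{k+1}}-\varphi_{\rho_k})
\]
converges uniformly. Up to a fixed factor, its $k$-th term is a function $G$ from Step 1 with $\rho_k$ in place of $\rho$. Moreover, $g*\varphi_\rho\le C(\rho/r)\bI_{3I}$ and $\ell(3I)\le4\st(r)M(I)$. Summation gives the statement with $\kappa=\omega\lambda/6$.
\end{proof}

The sign of the drift enters through the following multipliers. If $a\ge0$ or $a\le0$, we put $S\equiv1$ or $S\equiv-1$. For any other outward drift, $S$ denotes a smooth non-decreasing function that vanishes near the origin and equals $\operatorname{sgn}x$ outside a larger neighbourhood. In all cases $Sa=|S||a|$, and we can let $|S||a|$ increase to $|a|$.

\begin{lem}\label{l:flux}
Under the assumptions of Theorem \ref{t:occ}, $W(I)\le C(1+M(I))$.
\end{lem}

\begin{proof}
Take a smooth $\chi$ with $\bI_{7I}\le\chi\le\bI_{9I}$ and $\|\chi'\|\le C/r$, and let $f(x)=\int_{-\infty}^xS\chi\,\di y$. Then $\|f\|\le9r$ and $\|f'\|\le1$. Since $S'\ge0$, also $f''\ge-C/r$. By \eqref{e:dyn} and \eqref{e:gen}, $\int\chi|S||a|\,\di\ell\le Cr(1+M(I))$ with $C$ independent of $S$.
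\end{proof}

The following proof uses a Calder\'on--Zygmund decomposition of $\ell$. The device of discarding small intervals that lie close to much larger ones is borrowed from \cite{NTV}.

\begin{proof}[Proof of Theorem \ref{t:occ}]
1. Let $m=\ell(\bR)>0$, and fix $r_0\ge1$ with $\st(r_0)>T$. Let $\cI$ be the family of maximal dyadic intervals $I$ with $\ell(I)\ge\st(|I|)$. They are disjoint and shorter than $r_0$. Since $\ell$ is absolutely continuous and $\st(r)/r\to0$ as $r\to0$, they cover $\ell$-almost all points. By maximality,
\begin{equation}\label{e:cz}
\st(|I|)\le\ell(I)\le\st(2|I|)\le4\st(|I|),\quad I\in\cI .
\end{equation}
Together with \eqref{e:h1} this gives
\begin{equation}\label{e:small}
\ell(J)\le C|J|\,\frac{\st(|I|)}{|I|},\quad I,J\in\cI,\ |J|\le|I| .
\end{equation}
Put $D(I,J)=|I|+|J|+d(I,J)$, so that $D(I,J)\ge|I|+d(x,I)$ for $x\in J$. We treat the terms with $D(I,J)>r_0$ separately, and apply \eqref{e:small} and \eqref{e:h2} to the others:
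\[
\sum_{J\colon|J|\le|I|}\ell(J)h(D(I,J))\le Th(r_0)+C\frac{\st(|I|)}{|I|}\int_{|I|+d(x,I)\le r_0}h(|I|+d(x,I))\,\di x\le C .
\]
Since $D$ is symmetric, it follows that
\begin{equation}\label{e:energy}
\sum_{I,J\in\cI}\ell(I)\ell(J)h(D(I,J))\le Cm .
\end{equation}

2. Let $\delta\in(0,1]$. We call $I\in\cI$ \emph{bad} if $|I|+d(I,J)<\delta|J|$ for some $J\in\cI$. The intervals that are bad because of a given $J$ have total length at most $2\delta|J|$. By \eqref{e:small} and \eqref{e:cz}, their total mass is at most $C\delta\ell(J)$. So all bad intervals together have mass at most $C\delta m$.

If $I$ is not bad, then $D(I,J)\le2\delta^{-1}(|I|+d(I,J))$ for all $J$, and hence
\[
M(I)\le\sum_J\ell(J)h(|I|+d(I,J))\le4\delta^{-2}\sum_J\ell(J)h(D(I,J)).
\]
By \eqref{e:energy} and Chebyshev's inequality, the intervals $I\in\cI$ with $M(I)>\delta^{-3}$ therefore have total mass at most $C\delta m$.

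3. Let $I\in\cI$, $r=|I|$ and $M(I)\le\delta^{-3}$. By Lemma \ref{l:flux}, $W(I)\le C\delta^{-3}$. We split $B\cap I$ into the set $B_1$ on which $|a|>\delta^{-4}r/\st(r)$, and the remainder $B_2$. Then
\[
\ell(B_1)\le\delta^4\st(r)W(I)\le C\delta\ell(I),\qquad\mu(B_2)\ge\delta^4\st(r)|B_2|/r .
\]
If $|B_2|\le\delta^{4/\kappa}r$, then $\ell(B_2)\le C\delta\ell(I)$ by Lemma \ref{l:kry}. Otherwise $\ell(B_2)\le4\st(r)\le4\delta^{-4-4/\kappa}\mu(B_2)$. Summing over $I$ we arrive at
\[
\ell(B)\le C\delta m+4\delta^{-4-4/\kappa}\mu(B),\quad\delta\in(0,1].
\]
Let $\theta=1/(5+4/\kappa)$. If $0<\mu(B)\le m$, we choose $\delta=(\mu(B)/m)^\theta$. The other cases are obvious.
\end{proof}

For a symmetric noise we can replace the decomposition by a positivity argument.

\begin{thm}\label{t:occsym}
Let $Z$ be symmetric, $b\equiv1$, and let $a$ be an outward drift satisfying \Aa. Then
\[
\ell(B\cap\{a\ne0\})\le\sqrt{\ell(\bR)\,\mu(B)}\quad\text{for all Borel sets }B .
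\]
If $\nu(\bR)=\infty$, then $\ell$ has no atoms.
\end{thm}

\begin{proof}
1. A subscript $\delta$ denotes the convolution with $\varphi_\delta$. Let $m=\ell(\bR)$ and $F(x)=\int_{-\infty}^xS\ell_\delta\,\di y$, so that $\osc F\le m$. Since $S$ is non-decreasing, $\int\ell_\delta F''\,\di x=\frac12\int S'\ell_\delta^2\,\di x\ge0$, and for $z>0$
\[
\int\ell_\delta(x)\big(F(x+z)+F(x-z)-2F(x)\big)\di x=\int_0^z\!\!\int\ell_\delta(x)\ell_\delta(x+y)\big(S(x+y)-S(x)\big)\di x\,\di y\ge0 .
\]
As $Z$ is symmetric, $\int LF_\delta\,\di\ell=\int\ell_\delta LF\,\di x\ge0$. We apply \eqref{e:dyn} to $F_\delta$. For small $\delta$, the Cauchy--Schwarz inequality gives
\[
m\ge\int S\,\ell_\delta\,(a\ell)_\delta\,\di x=\int|S|\,\ell_\delta\,(|a|\ell)_\delta\,\di x\ge\int|S|\,\big((|a|^{1/2}\ell)_\delta\big)^2\,\di x .
\]
Let $\delta\to0$ and then $|S||a|\uparrow|a|$. We get $\int g|a|^{1/2}\,\di\ell\le\sqrt m\,\|g\|_{L^2}$ for continuous $g\ge0$ with compact support, and hence for all Borel $g\ge0$. It remains to take $g=|a|^{-1/2}\bI_{B\cap\{a\ne0\}}$.

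2. If $\sigma>0$, there are no atoms by Lemma \ref{l:kry}. Let $\sigma=0$ and $x_0\in\bR$. After a reflection we may assume that $a\ge0$ on $(x_0,\infty)$. Put
\[
f_r(x)=\frac{(x-x_0)_+^2}{r^2+(x-x_0)_+^2}.
\]
Since $f_r'$ is Lipschitz, \eqref{e:dyn} extends to $f_r$ by mollification and yields $\int Lf_r\,\di\ell\le1$. By symmetry, $|Lf_r|\le Ch(r)$ and $Lf_r(x_0)\ge h(r)/4$. For fixed $x\ne x_0$, $Lf_r(x)$ stays bounded as $r\to0$, whereas $h(r)\to\infty$. Dividing by $h(r)$ and using dominated convergence we obtain $\ell(\{x_0\})=0$.
\end{proof}

\section{Behaviour of the limit processes. Proof of the selection theorems}\label{s:limit}

From now on the constants may depend on $a$. First we show that the occupation estimates force $X^\e$ to move with the speed $a$.

\begin{lem}\label{l:speed}
Let $J$ be a bounded interval with $\mu(J)<\infty$. Let $\tau_1^\e\le\tau_2^\e\le T$ be stopping times such that $X^\e\in J$ on $[\tau_1^\e,\tau_2^\e)$. Suppose that the corresponding occupation measures satisfy $\ell^\e(B)\le C\mu(B)^\theta$ for all $\e$ and all Borel $B\subseteq J$. Then
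\[
\sup_{\tau_1^\e\le s\le t<\tau_2^\e}\Big|\int_{X^\e(s)}^{X^\e(t)}\frac{\di y}{a(y)}-(t-s)\Big|\to0\quad\text{in probability as }\e\to0 .
\]
\end{lem}

\begin{proof}
Since $1/|a|$ is integrable on $J$, we have $\sup_\e\ell^\e(B)\to0$ as $|B|\to0$. Let $\eta>0$ and $\phi_N=a^{-1}\bI_{J\cap\{|a|\ge1/N\}}$. For large $N$, the function $\phi=\phi_N$ satisfies
\[
\int_J|\phi-1/a|\,\di y<\eta,\qquad\sup_\e\int|1-a\phi|\,\di\ell^\e<\eta .
\]
These inequalities remain true for any $\phi\in C_c^\infty$ with $\|\phi\|\le N$ that is close enough to $\phi_N$ in $L^1$. We apply \eqref{e:ito} to a primitive of such a $\phi$, and let $\e\to0$ and then $\eta\to0$.
\end{proof}

The next bound on the speed holds without any condition on the sign of the drift.

\begin{lem}\label{l:limit}
Let \AZ, \Aa, \Ab\ hold and let the law of $X$ be a limit law. Then a.s.
\[
\int_{X(s)}^{X(t)}\frac{\di y}{a(y)\vee0}\le t-s\quad\text{whenever }s<t\text{ and }X(s)<X(t).
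\]
The mirror inequality holds whenever $X(s)>X(t)$.
\end{lem}

\begin{proof}
Fix $N,T\ge1$; the constants below may depend on them. Let $\phi_0=\bI_{[-N,N]}\cdot\big(N\wedge\frac1{a\vee0}\big)$, so that $a\phi_0\le1$, and let $\Phi_0(x)=\int_{-\infty}^x\phi_0\,\di y$. By monotone convergence it suffices to prove that $\Phi_0(X(t))-\Phi_0(X(s))\le t-s$ for $s<t\le T$.

Let $\eta\in(0,1)$. Since $\rho h(\rho)\to\infty$ as $\rho\to0$, for small $\e$ there is $\rho\le1$ with $\e\rho h(\rho)=\eta$. Put
\[
r=\e\rho,\qquad\phi=\phi_0*\varphi_r,\qquad\beta_\e=\|\phi-\phi_0\|_{L^1}^{1/2}.
\]
Then $\beta_\e\to0$. We cover $[-N-1,N+1]$ by at most $C/r$ adjacent cells $I$ of length $r$, and call a cell \emph{regular} if $\int_I|\phi-\phi_0|\,\di y\le\beta_\e r$. The other cells have total length at most $\beta_\e$. Choose a smooth $\chi\colon\bR\to[0,1]$ with $\|\chi'\|\le C/r$ that vanishes on the non-regular cells and equals one at a distance larger than $r$ from them. Let $f(x)=\int_{-\infty}^x\phi\chi\,\di y$. Then
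\[
\|f-\Phi_0\|\to0,\qquad\|f\|+\|f'\|+r\|f''\|\le C,\qquad af'\le1+\|a\|\,|\phi-\phi_0|\chi .
\]
By \eqref{e:L} with the truncation level $\rho$ and by \eqref{e:h2},
\[
\|\cL_\e f\|\le C\e\rho h(\rho)+C\int_{|z|>1}(\e|z|\wedge1)\,\nu(\di z)=C\eta+o(1).
\]
Let $\ell$ correspond to $\tau_1=0$, $\tau_2=T$. We apply Lemma \ref{l:kry} to $X^\e/\e$ on each regular cell. Since $\st(\rho)=r/\eta$, this gives
\[
\int|\phi-\phi_0|\chi\,\di\ell\le C\beta_\e^\kappa\,\frac r\eta\sum_I\Big(1+\int h\Big(\frac{r+d(x,I)}\e\Big)\ell(\di x)+\frac1r\int_{7I}|a|\,\di\ell\Big)\le\frac{C\beta_\e^\kappa}\eta .
\]
In the last step we used the bound $r\sum_Ih((r+d(x,I))/\e)\le C$. Here the cells with $d(x,I)\le\e$ contribute at most $Crh(\rho)=C\eta$ by \eqref{e:h2}, and the others at most $Ch(1)$.

Now \eqref{e:ito} shows that $\sup_{s<t\le T}\big(\Phi_0(X^\e(t))-\Phi_0(X^\e(s))-(t-s)\big)$ does not exceed $C\eta$ plus a term that vanishes in probability. Let $\e\to0$ and then $\eta\to0$.
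\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
1) Let $X^{\e_n}\Rightarrow X$ and $t_0=\inf\{t\colon X(t)\ne0\}$. If $X(s)>0$, then $A_+(X(s))\le s$ by Lemma \ref{l:limit}. Hence $a>0$ a.e.\ on $(0,X(s))$, and the mirror inequality forces $X(t)\ge X(s)$ for all $t>s$. The same argument applies to negative values, so $X$ is monotone. By symmetry it suffices to consider the event on which $X$ takes positive values. On this event $X\le R_+:=\sup\{x\colon A_+(x)<\infty\}$.

Let $0<y_1<y_2<R_+$ and $T$ be rational, and $J=(y_1/2,y_2)$. Let $\tau_1^\e$ be the first time at which $X^\e$ exceeds $y_1$, and let $\tau_2^\e$ be the first time from then on at which $X^\e\notin J$, both truncated at $T$. The measure $\ell^\e$ is absolutely continuous and concentrated on $J$, so we may replace $a$ by the outward drift $|a|$. Thus Theorem \ref{t:occ} and Lemma \ref{l:speed} apply.

By Skorokhod's representation we may assume that $X^{\e_n}\to X$ locally uniformly, and that the supremum in Lemma \ref{l:speed} tends to zero, almost surely. If $s<t<T$ and $y_1<X(s)\le X(t)<y_2$, then $\tau_1^{\e_n}\le s$ and $\tau_2^{\e_n}>t$ for large $n$, because $X$ is non-decreasing. Consequently
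\[
A_+(X(t))-A_+(X(s))=t-s\quad\text{whenever }s<t\text{ and }0<X(s)\le X(t)<R_+ .
\]
Letting $s\downarrow t_0$ we see that $A_+(X(t))=t-t_0$ until $X$ reaches $R_+$, where it then stays. This means that $X(t)=x^+((t-t_0)_+)$.

2) Let $\tau_\rho^\e$ be the exit time of $X^\e$ from $(-\rho,\rho)$. To prove that $t_0=0$ a.s., it suffices to show that
\begin{equation}\label{e:nodelay}
\lim_{\rho\to0}\sup_\e\P(\tau^\e_\rho\ge T)=0\quad\text{for every }T>0 .
\end{equation}
For small $\rho$ we have $xa(x)>0$ a.e.\ on $(-\rho,\rho)$. We apply Theorem \ref{t:occ} with $\tau_1=0$, $\tau_2=\tau_\rho^\e\wedge T$ and $B=(-\rho,\rho)$. Since $\ell(B)=\ell(\bR)$, we obtain
\[
\E(\tau_\rho^\e\wedge T)\le C\big(A_+(\rho)+A_-(-\rho)\big),
\]
and \eqref{e:nodelay} follows.

3) Now $x^-\equiv0$, and again we only need \eqref{e:nodelay}. For small $\rho$ the drift is non-negative at almost all times $t<\tau_\rho^\e$. Hence $X^\e(t)/\e\ge b(0)Z(t)-\Delta$ for $t<\tau_\rho^\e\wedge T$, where
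\[
\Delta=\sup_{t\le T}\Big|\int_0^{t\wedge\tau_\rho^\e}\big(b(X^\e(s-))-b(0)\big)\,\di Z(s)\Big| .
\]
The integrand is bounded by $C\rho^\lambda$, so $\Delta\to0$ in probability as $\rho\to0$, uniformly in $\e$. By Theorem \ref{t:occ}, the mean time that $X^\e$ spends in $(0,\rho)$ before $\tau_\rho^\e\wedge T$ is at most $CA_+(\rho)^\theta$. Therefore for every $\eta>0$
\[
\P(\tau_\rho^\e\ge T)\le\P(\Delta>\eta)+\frac{CA_+(\rho)^\theta}\eta+\P\Big(\int_0^T\bI\big(b(0)Z(t)>\eta\big)\,\di t\le\eta\Big).
\]
Since $rh(r)\to\infty$ as $r\to0$, the process $Z$ has unbounded variation. By Rogozin's theorem \cite[Theorem 47.1]{Sato} it a.s.\ takes positive values at arbitrarily small times. By right-continuity, the last probability tends to zero as $\eta\to0$. This proves \eqref{e:nodelay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
Let $J=(-R,R)$ with $R>\|a\|T$. Take $\tau_1^\e=0$, and let $\tau_2^\e$ be the exit time from $J$ truncated at $T$. Then $\P(\tau_2^\e=T)\to1$. By \eqref{e:nonsticky} and Theorem \ref{t:occsym}, Lemma \ref{l:speed} applies. Hence every limit process satisfies $\int_0^{X(t)}\di y/a(y)=t$ for all $t$. A continuous path with this property is a non-trivial extremal solution. The last statement of the theorem holds because $\ell$ has no atoms.
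\end{proof}

\section{Traps. Proof of the non-selection theorem}\label{s:trap}

In this section $Z$ satisfies the assumptions of Theorem \ref{t:non}. In particular $\sigma=0$ and $h(0+)=\infty$. Let
\[
\Gamma u(x)=\int(u(x+z)-u(x))^2\,\nu(\di z).
\]
Let $u$ be a smooth non-decreasing function such that $u'$ has compact support, $u(-\infty)=0$ and $m=u(+\infty)>0$. We call $u$ an \emph{$\eta$-trap of height $m$} if
\begin{equation}\label{e:trap}
\sup Lu<1,\qquad\sup\Gamma u<\eta,\qquad\int w\,\di x<\eta m,\quad\text{where}\quad w=\frac{u'}{1-Lu}.
\end{equation}
To see the meaning of this definition, take formally the drift $1/w$. Then $u(X(t))-t$ is a martingale with a small variance. So the process needs a time close to $m$ to cross the support of $w$, although the Osgood integral is less than $\eta m$.

The construction below uses the fact that signed potentials on Cantor sets behave like random walks. This is familiar from the study of Riesz transforms, see e.g.\ \cite{CDMV}. In our case the skewness gives the walk a negative mean.

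\begin{lem}\label{l:trap}
For at least one of the processes $Z$ and $-Z$, the heights of $\eta$-traps are dense in $(0,\infty)$ for every $\eta>0$.
\end{lem}

\begin{proof}
The functions $Lu$ and $\Gamma u$ vanish at infinity, and $\sqrt\Gamma$ is subadditive. Hence a finite sum of sufficiently distant translates of an $\eta$-trap is again an $\eta$-trap. It therefore suffices to find $\eta$-traps of arbitrarily small height.

1. Suppose that $|\gamma(r)|/(rh(r))$ is unbounded as $r\to0$. Replacing $Z$ by $-Z$ if necessary, we have $\gamma(r)/(rh(r))\to-\infty$ along a sequence $r\to0$. Let $u'=m\varphi_r$ with $m=c/h(r)$. By \eqref{e:L},
\[
|Lu-\gamma(r)u'|\le Cmh(r)\le\tfrac12
\]
if $c$ is small. Thus $Lu\le\frac12$ and $1-Lu\ge|\gamma(r)|u'$, so that $\int w\,\di x\le r/|\gamma(r)|=o(m)$. Moreover, $m\to0$ and $\Gamma u\le Cm^2h(r)\to0$. This settles the first case.

2. From now on let $|\gamma(r)|\le Crh(r)$ for $r\le1$. Replacing $Z$ by $-Z$ if necessary, we have $\nu_+\le q\nu_-$ on $(0,z_0]$. Put $\bar\nu=\nu_++\nu_-$. Integration by parts gives
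\[
\gamma(r)=\int_r^1(\nu_--\nu_+)\,\di z+O(1+rh(r)),\qquad r^2h(r)=2\int_0^rz\bar\nu(z)\,\di z .
\]
Hence $\int_r^1\bar\nu\,\di z\le C(1+rh(r))$, and $(rh(r))'=2\bar\nu(r)-h(r)$ a.e.

Assume that $\int_0^1\bar\nu\,\di z=\infty$. Then $rh(r)\to\infty$ as $r\to0$, and for some $C>1$
\[
Q(r):=\int_r^2h\,\di z\le2\int_r^2\bar\nu\,\di z+rh(r)\le Crh(r)=-CrQ'(r),\quad r\le1 .
\]
This differential inequality yields $Q(\rho)\ge(r/\rho)^{1/C}Q(r)$ for $\rho\le r\le1$. Since $Q(r)\ge rh(2r)\ge rh(r)/4$, we obtain \AZ\ with $\alpha=1+1/C$, a contradiction.

Thus $Z$ has bounded variation. Then $rh(r)\to0$, so that $\gamma(0+)=0$ and $Lu(x)=\int(u(x+z)-u(x))\,\nu(\di z)$. In other words, $Lu=Ku'$, where
\begin{equation}\label{e:K}
K\pi(x)=\int_0^\infty\big(\pi(x+z)\nu_+(z)-\pi(x-z)\nu_-(z)\big)\,\di z .
\end{equation}

3. We construct a tree of intervals. Let $N(r)=\int_0^r\nu_-\,\di z$. This function is concave with $N'(0+)=\infty$. For $m>0$ let $r(m)$ be the positive root of $mN(r)=r$. Then $m\nu_-(r(m))\le1$. As $m\to0$ we have $r(m)\to0$ and $r(m)/m\to0$.

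Generation $0$ is a single interval of a small mass $m_0$ and of length $r(m_0)\le z_0$. An interval of generation $j$ has mass $m_j$ and length $\rho_j=r(m_j)$. We cut it into $n_j$ parts of length $d_j=\rho_j/n_j$. At the left end of each part we place a child of mass $m_{j+1}=m_j/n_j$ and length $\rho_{j+1}=r(m_{j+1})$. The children are numbered by $i=0,\dots,n_j-1$ from left to right, and we put
\[
\xi_j(i)=m_{j+1}\Big(q\sum_{l=1}^{n_j-1-i}\nu_-\big((l-\tfrac12)d_j\big)-\sum_{l=1}^{i}\nu_-\big((l+\tfrac12)d_j\big)\Big).
\]
By the monotonicity of $\nu_-$,
\begin{equation}\label{e:riem}
m_{j+1}\sum_{l=1}^{n_j}\nu_-\big((l-\tfrac12)d_j\big)\le\frac{2m_jN(\rho_j)}{\rho_j}=2,\qquad m_{j+1}\sum_{l=1}^{n_j}\nu_-(ld_j)\le1 .
\end{equation}
In particular $|\xi_j|\le2$. As $n_j\to\infty$ we have $n_j\rho_{j+1}\to0$, and the average of $\xi_j(i)$ over $i$ converges to
\[
-(1-q)\frac{m_j}{\rho_j^2}\int_0^{\rho_j}N(x)\,\di x\le-\frac{1-q}2 ,
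\]
where we used the concavity of $N$. Put $c_0=(1-q)/8$. We choose $n_j$ so large that $\rho_{j+1}\le d_j/4$ and that this average is at most $-2c_0$. Then the triples of the children of an interval are disjoint and lie in the triple of that interval.

For an interval of generation $j$ with the address $(i_0,\dots,i_{j-1})$ let $\Sigma_j=\xi_0(i_0)+\dots+\xi_{j-1}(i_{j-1})$. Under the normalized mass the indices are independent and uniformly distributed. By Hoeffding's inequality, $\P(\Sigma_j>H-c_0j)\le e^{-c_0H/4-c_0^2j/8}$ for $H>0$. So there is $H=H(q,\eta)$ such that
\begin{equation}\label{e:hoef}
\P(\Sigma_j\le H-c_0j\text{ for all }j)\ge1-\eta/4 .
\end{equation}
Fix an integer $k$. We stop subdividing an interval, and call it \emph{final}, as soon as $\Sigma_j>H$ or $j=k$. Thus $\Sigma_j\le H+2$ for all intervals of the tree. On each final interval we place a smooth density of mass $m_j$ bounded by $2m_j/\rho_j$. Let $\pi$ be the sum of these densities, so that $\int\pi\,\di x=m_0$.

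4. We estimate $K\pi(x)$. If $x$ is outside the triple of the initial interval, then $|K\pi(x)|\le m_0\nu_-(\rho_0)\le1$. Otherwise let $I$ be the smallest interval of the tree with $x\in3I$, and let $j$ be its generation.

If a point lies in the triple of a child of an interval of generation $g$, its distance to the points of the $l$-th sibling on either side is between $(l-\frac12)d_g$ and $(l+\frac12)d_g$. Hence the mass outside $I$ contributes at most $\Sigma_j$ to \eqref{e:K}. By \eqref{e:riem}, it contributes at most $4j$ if both terms in \eqref{e:K} are taken with a plus sign.

The mass inside $I$ contributes at most $2$ in absolute value from each side of $x$. If $I$ is final, this follows from $(2m_j/\rho_j)N(\rho_j)=2$. If it is not, then $x$ is at a distance at least $\rho_{j+1}$ from all children of $I$. On each side the nearest child contributes at most $m_{j+1}\nu_-(\rho_{j+1})\le1$, and the others together at most $1$ by \eqref{e:riem}.

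Consequently $K\pi\le H+6$ everywhere. By \eqref{e:hoef}, $K\pi\le H+4-c_0k$ on final intervals that carry a fraction at least $1-\eta/4$ of the mass. Let $u'=\pi/(2H+12)$, and let $m\le m_0$ be the height of $u$. Then $Lu\le\frac12$,
\[
\int w\,\di x\le m\Big(\frac\eta2+\frac{2H+12}{c_0k}\Big),\qquad\Gamma u(x)\le m\int|u(x+z)-u(x)|\,\nu(\di z)\le m(4k+4).
\]
We first choose $k$ large, independently of $m_0$. Then $u$ is an $\eta$-trap for all small $m_0$.
\end{proof}

Reflection of the line replaces $Z$ by $-Z$. So we assume from now on that the conclusion of Lemma \ref{l:trap} holds for $Z$. Next we show that a trap of size $\e$ produces a delay in the limit.

\begin{lem}\label{l:delay}
Let $a_*$ be smooth and positive off the origin, constant for large $|x|$, and equal to $|x|\ln^2|x|$ near the origin. Let $x_*^+$ be its maximal solution. Let $u$ be an $\eta$-trap of height $m$ with $u'$ supported in $[1,R]$. Let $a_\e$ be any Borel functions such that $0\le a_\e\le a_*$ and
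\begin{equation}\label{e:aeps}
\frac1{a_\e(x)}=\frac1{a_*(x)}+\frac1\e w\Big(\frac x\e\Big),\quad x\notin[0,\e^2].
\end{equation}
Let $X^\e$ solve \eqref{e:X} with the drift $a_\e$ and $b\equiv1$. Then every limit law is the law of $x_*^+((t-t_0)_+)$ with a random $t_0\in[0,\infty]$, and

1. $\P(t_0<t)\le t/m$ for all $t>0$;

2. if $\nu_+(0+)=\infty$, then $\E|t_0\wedge(m+1)-m|\le\sqrt{\eta(m+1)}$.
\end{lem}

\begin{proof}
Since $a_\e\to a_*$ uniformly, every limit process solves $\di x=a_*(x)\,\di t$ and has the stated form. The process $Y=X^\e/\e$ satisfies $\di Y=\hat a(Y)\,\di t+\di Z$ with $\hat a(y)=a_\e(\e y)/\e$. By \eqref{e:aeps},
\begin{equation}\label{e:aw}
0\le\hat aw\le1,\qquad1-\hat a(y)w(y)=\hat a(y)\,\frac{\e}{a_*(\e y)},\quad y\notin[0,\e].
\end{equation}
It\^o's formula gives
\begin{equation}\label{e:uY}
u(Y(t))=\int_0^tg(Y(s))\,\di s+M(t),\qquad g=\hat au'+Lu=1-(1-Lu)(1-\hat aw),
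\end{equation}
where $M$ is a martingale with $\E M(t)^2\le\eta t$. Note that $Lu\le g\le1$.

1. For $\delta>R\e$ we have $m\P(X^\e(t)>\delta)\le\E u(Y(t))\le t$. Let $\e\to0$ and then $\delta\to0$.

2. Let $T=m+1$, and let $\ell$ be the occupation measure of $Y$ on $[0,T]$. For small $\delta>0$ take a continuous function $\psi_\delta$ with $\bI_{[-\delta/2,\delta/2]}\le\psi_\delta\le\bI_{[-\delta,\delta]}$. We claim that
\begin{equation}\label{e:gpsi}
\lim_{\delta\to0}\limsup_{\e\to0}\int|g(y)-\psi_\delta(\e y)|\,\ell(\di y)=0 .
\end{equation}
The integrand is uniformly bounded. We fix $\rho\in(0,\frac16)$ and consider four regions.

a) For $|y|>\delta/\e$ the integrand equals $|Lu(y)|$, which tends to zero uniformly.

b) Take a smooth $\chi\colon\bR\to[0,1]$ with $\|\chi'\|\le C$ that equals one for $2R\le|y|\le\delta/\e$ and vanishes for $|y|\le R$ and for $|y|\ge2\delta/\e$. Let $f'(y)=\chi(y)\e/a_*(\e y)$. Then $\hat af'=\chi$, $\osc f\le\int_{-2\delta}^{2\delta}\di x/a_*(x)$, and $\|f'\|+\|f''\|\le C/\ln^2\e$. Hence $\|Lf\|\to0$, and \eqref{e:dyn} gives
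\[
\limsup_{\e\to0}\ell(2R\le|y|\le\delta/\e)\le\int_{-2\delta}^{2\delta}\frac{\di x}{a_*(x)} .
\]

c) Applying \eqref{e:dyn} to a fixed increasing function we see that $\int_{|y|\le2R}\hat a\,\di\ell\le C$. Since $\e/a_*(\e y)\to0$ uniformly for $\rho\le|y|\le2R$, \eqref{e:aw} implies
\[
\int_{\rho\le|y|\le2R}(1-\hat aw)\,\di\ell\to0 .
\]
Thus this region does not contribute to \eqref{e:gpsi}. Since $w=0$ on $[\rho,1]$, we also get $\ell([\rho,1])\to0$.

d) Let $f$ be smooth and non-decreasing, $f=0$ on $(-\infty,2\rho]$ and $f=1$ on $[3\rho,\infty)$. Then $\int Lf\,\di\ell\le1$. We have $Lf\ge0$ on $(-\infty,\rho]$, $Lf\ge\nu_+(4\rho)$ on $[-\rho,\rho]$, and $Lf\ge-\nu_-(\frac12)$ on $[1,\infty)$. By c),
\[
\limsup_{\e\to0}\ell([-\rho,\rho])\le\frac{1+T\nu_-(1/2)}{\nu_+(4\rho)},
\]
which tends to zero as $\rho\to0$. This proves \eqref{e:gpsi}.

For a path $x$ let $\Psi_\delta(x)=\int_0^T\psi_\delta(x(s))\,\di s$ and
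\[
F_\delta(x)=(\Psi_\delta(x)-m)_++(m-\Psi_\delta(x))_+\,\bI(x(T)>\delta).
\]
We have $u(Y(T))\le m$, with equality if $X^\e(T)>\delta>R\e$. Hence $F_\delta(X^\e)\le|u(Y(T))-\Psi_\delta(X^\e)|$. The functional $F_\delta$ is lower semicontinuous at continuous paths. So \eqref{e:uY} and \eqref{e:gpsi} give $\limsup_{\delta\to0}\E F_\delta(X)\le\sqrt{\eta T}$ for every limit process $X$. Finally, $F_\delta(X)\to|t_0\wedge T-m|$ as $\delta\to0$, and Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
If $\nu_+(0+)=\infty$, let $(t_n)$ be a sequence of positive rationals in which each of them occurs infinitely often. Otherwise let $t_n=\infty$ for all $n$. Let $\mathsf d(x,y)=\sum_{k\ge1}2^{-k}(1\wedge\sup_{t\le k}|x(t)-y(t)|)$.

We start with any function $a_0$ that has the properties of $a_*$ in Lemma \ref{l:delay}, and with $\e_0=1$. Suppose that $a_{n-1}\le a_0$ and $\e_{n-1}$ are constructed, and let $x_{n-1}^+$ be the maximal solution for $a_{n-1}$. We apply Lemma \ref{l:delay} with $a_*=a_{n-1}$. By Lemma \ref{l:trap} we can take a trap $u_n$, with $u_n'$ supported in some interval $[1,R_n]$, whose height is as close to $t_n$ as we wish (as large as we wish if $t_n=\infty$), and whose parameter $\eta$ is as small as we wish. We choose it so that $\int w_n\,\di x\le2^{-n}$ and so that every limit process $X$ in Lemma \ref{l:delay} satisfies
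\[
\E\,\mathsf d\big(X,x_{n-1}^+((\cdot-t_n)_+)\big)\le1/n .
\]
The lemma allows any choice of $a_\e$ and of the solutions. Therefore for all small $\e$
\begin{equation}\label{e:close}
\E\,\mathsf d\big(X^\e,x_{n-1}^+((\cdot-t_n)_+)\big)\le2/n
\end{equation}
simultaneously for all these choices. We take such an $\e=\e_n$ with $R_n\e_n<\e_{n-1}^2$, and define $a_n$ by $a_n(0)=0$ and
\[
\frac1{a_n(x)}=\frac1{a_{n-1}(x)}+\frac1{\e_n}w_n\Big(\frac x{\e_n}\Big),\quad x\ne0 .
\]
The difference $a_{n-1}-a_n$ is supported in $[\e_n,R_n\e_n]$. It is bounded by $C_n\e_n\ln^2\e_n$, and its derivative is bounded by $C_n\ln^4\e_n$, where $C_n$ does not depend on $\e_n$. So we may also require that its H\"older norm of order $1-\frac1{n+1}$ is at most $2^{-n}$.

The drift $a=\lim a_n$ is bounded, smooth and positive off the origin, and H\"older continuous of every order less than one. Since $\int(1/a-1/a_n)\,\di x\le2^{-n}$, the function $1/a$ is locally integrable and $x_n^+\to x^+$ uniformly. This proves 1).

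All the modifications made after the $n$-th step lie in $[0,\e_n^2]$. Hence $a$ is an admissible choice of $a_{\e_n}$ at the $n$-th step, and every solution of \eqref{e:X} with this drift and $\e=\e_n$ satisfies \eqref{e:close}. Along a subsequence with $t_n\to t_0\in[0,\infty]$ we obtain
\[
X^{\e_n}\Rightarrow x^+((\cdot-t_0)_+).
\]
The value $t_0=\infty$ is always available, which gives 2). If $\nu_+(0+)=\infty$, then every $t_0\in[0,\infty]$ is available. These paths exhaust the solutions of the ODE, and 3) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bafico and Baldi(1982)]{BB}
R.~Bafico and P.~Baldi. Small random perturbations of Peano phenomena. \emph{Stochastics}, 6:279--292, 1982.

\bibitem[Cuf\'{\i} et~al.(2023)]{CDMV}
J.~Cuf\'{\i}, J.~J. Donaire, P.~Mattila, and J.~Verdera. Existence of principal values of some singular integrals on Cantor sets, and Hausdorff dimension. \emph{Pacific Journal of Mathematics}, 326(2), 2023.

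\bibitem[Debussche and Fournier(2013)]{DeFo}
A.~Debussche and N.~Fournier. Existence of densities for stable-like driven SDE's with H\"older continuous coefficients. \emph{Journal of Functional Analysis}, 264:1757--1778, 2013.

\bibitem[Delarue and Flandoli(2014)]{DF}
F.~Delarue and F.~Flandoli. The transition point in the zero noise limit for a 1D Peano example. \emph{Discrete and Continuous Dynamical Systems}, 34:4071--4083, 2014.

\bibitem[Fjordholm et~al.(2022)]{FMP}
U.~S. Fjordholm, M.~Musch, and A.~Pilipenko. The zero-noise limit of SDEs with $L^\infty$ drift. arXiv:2205.15082, 2022.

\bibitem[Flandoli and H\"ogele(2014)]{FH}
F.~Flandoli and M.~H\"ogele. A solution selection problem with small symmetric stable perturbations. arXiv:1407.3469, 2014.

\bibitem[Galeati et~al.(2026)]{GGS}
L.~Galeati, F.~Giovagnini, and M.~Sorella. Non-selection of Lagrangian trajectories in the zero-noise limit for a class of stochastic regularizations. arXiv:2606.07096, 2026.

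\bibitem[Gassiat and M\k{a}dry(2024)]{GM}
P.~Gassiat and \L.~M\k{a}dry. Zero noise limit for singular ODE regularized by fractional noise. arXiv:2401.09970, 2024.

\bibitem[Gikhman and Skorokhod(1982)]{GS}
I.~I. Gikhman and A.~V. Skorokhod. \emph{Stochastic Differential Equations and Their Applications} (in Russian). Naukova Dumka, Kiev, 1982.

\bibitem[Grzywny and Szczypkowski(2020)]{GrSz}
T.~Grzywny and K.~Szczypkowski. L\'evy processes: concentration function and heat kernel bounds. \emph{Bernoulli}, 26:3191--3223, 2020.

\bibitem[Kurenok(2006)]{Ku}
V.~P. Kurenok. Stochastic equations with time-dependent drift driven by L\'evy processes. arXiv:math/0604136, 2006.

\bibitem[Nazarov et~al.(2003)]{NTV}
F.~Nazarov, S.~Treil, and A.~Volberg. The $Tb$-theorem on non-homogeneous spaces. \emph{Acta Mathematica}, 190:151--239, 2003.

\bibitem[Pavlyukevich and Pilipenko(2020)]{PaPi}
I.~Pavlyukevich and A.~Pilipenko. Generalized selection problem with L\'evy noise. arXiv:2004.05421, 2020.

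\bibitem[Pilipenko and Proske(2018)]{PP18}
A.~Pilipenko and F.~N. Proske. On perturbations of an ODE with non-Lipschitz coefficients by a small self-similar noise. \emph{Statistics \& Probability Letters}, 132:62--73, 2018.

\bibitem[Priola(2012)]{Pr}
E.~Priola. Pathwise uniqueness for singular SDEs driven by stable processes. \emph{Osaka Journal of Mathematics}, 49:421--447, 2012.

\bibitem[Pruitt(1981)]{Pruitt}
W.~E. Pruitt. The growth of random walks and L\'evy processes. \emph{The Annals of Probability}, 9:948--956, 1981.

\bibitem[Sato(1999)]{Sato}
K.~Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem[Schilling et~al.(2012)]{SSW}
R.~L. Schilling, P.~Sztonyk, and J.~Wang. Coupling property and gradient estimates of L\'evy processes via the symbol. \emph{Stochastic Processes and their Applications}, 122:1128--1149, 2012.

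\bibitem[Tanaka et~al.(1974)]{TTW}
H.~Tanaka, M.~Tsuchiya, and S.~Watanabe. Perturbation of drift-type for L\'evy processes. \emph{Journal of Mathematics of Kyoto University}, 14:73--92, 1974.

\bibitem[Trevisan(2013)]{Tr}
D.~Trevisan. Zero noise limits using local times. \emph{Electronic Communications in Probability}, 18(31):1--7, 2013.

\bibitem[Veretennikov(1981)]{Ve}
A.~Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Mathematics of the USSR--Sbornik}, 39:387--403, 1981.

\bibitem[Zhang(2010)]{Zh}
X.~Zhang. Discontinuous stochastic differential equations driven by L\'evy processes. arXiv:1011.5600, 2010.

\bibitem[Zvonkin(1974)]{Zv}
A.~K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Mathematics of the USSR--Sbornik}, 22:129--149, 1974.

\end{thebibliography}

\end{document}
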